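\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{url}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\trdeg{tr.deg}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

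\begin{document}

\title[Associated points and integral closure: a short proof]{A short proof of Rangachev's theorem on associated points and integral closure of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X:=\Spec(R)$ be a universally catenary local scheme, and let $\cM\subset\cN$ be finitely generated $R$-modules that are generically free or lie in a free module. A theorem of Rangachev says that if the closed fiber of $\Proj(\cR(\cM))$ has codimension at least two, then every element of the maximal ideal satisfying certain explicit genericity conditions is a nonzero divisor on all the modules $\cN^n/\overline{\cM^n}$. We derive this theorem from Krull's principal ideal theorem and the dimension formula. The proof needs no completions, no finiteness theorem for integral closures, no valuations and no Bertini theorem. We also show that the printed statement fails for some reducible $X$, and we prove the corrected statement for all $X$.
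\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a Noetherian ring and set $X:=\Spec(R)$. The {\it Rees algebra} $\cR(\cM)$ of a finitely generated $R$-module $\cM$, in the sense of Eisenbud, Huneke and Ulrich \cite{EHU}, is $\Sym(\cM)$ modulo the elements killed by $\Sym(g)$ for every map $g$ from $\cM$ to a free module. For a pair $\cM\subset\cN$, write $\cN^n$ for the degree $n$ part of $\cR(\cN)$, and $\overline{\cM^n}$ for the submodule of its elements that are integral over $\cR(\cM)$. Throughout, the two modules are either generically free or contained in a free module.

Our subject is the main result of Rangachev's paper \cite{R1}, Thm.\ 5.4 there. Suppose $X$ is local and universally catenary, and the closed fiber of $B:=\Proj(\cR(\cM))$ has codimension at least $2$. The theorem lists finitely many primes of $R$, coming from the nonfree locus of $\cN/\cM$ and from the jumps in the fiber dimension of $B\to X$. It asserts that an element $h$ of the maximal ideal that avoids them is a nonzero divisor on $\cN^n/\overline{\cM^n}$ for all $n$. We give a short proof of this result, including the explicit conditions on $h$, in Thm.\ \ref{main}.

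One point about the statement must be made at the outset. If $X$ and $B$ are equidimensional, for instance if $X$ is irreducible, our hypotheses are those printed in \cite{R1}. For arbitrary $X$ the printed statement is false, and it needs two corrections. The codimension has to be measured in each component of $B$ separately. Also, $h$ has to be general with respect to the intersections of components of $X$ of different dimensions. The argument in \cite{R1} relies on both conditions (see Rmk.\ \ref{compare}), and Exs.\ \ref{ex1} and \ref{ex2} show that neither can be omitted. As in \cite{R1}, we allow $X$ to be nonreduced and nonequidimensional, and we allow the ranks of $\cM$ and $\cN$ to differ and to vary with the component.

The theorem goes back to McAdam \cite{McAdam}, who treated ideals; Cutkosky \cite{Cutkosky} has recently rederived that case from a result on divisorial filtrations. Katz and Rice \cite{KR} treated submodules of full rank in a free module. The proof in \cite{R1} completes $R$, checks that the hypotheses survive, and invokes Nagata's finiteness theorem to make the integral closure of $\cR(\cM)$ in $\cR(\cN)$ Noetherian. It then combines a support computation, a Bertini theorem for extreme morphisms and the determinantal trick. Later Rangachev obtained a version for arbitrary ring extensions (Thm.\ 1.1 (iii) in \cite{R2}), which leads to a second approach (see Thm.\ 1.4 in \cite{R3}). This version too is proved by completion and Nagata's theorem. An appendix to \cite{R2} shortens the main step by appealing to the theory of Krull domains and to results of Ratliff.

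These proofs study the whole integral closure, and their heavier tools serve to control that possibly non-Noetherian ring. We never form it. Given one element $u$ such that $hu$ is integral and $u$ is not, we adjoin $1/u$ and take a minimal prime of it. This produces a divisor in a component of $B$ on which $h$ vanishes and $u$ has a pole. The hypotheses then exclude every possible image of that divisor in $X$.

The ingredients have the following sources. The statement of our key Lem.\ \ref{pole} is known: it amounts to the domain case of Thm.\ 1.1 (iii) in \cite{R2}, and of the integrality criterion of Simis, Ulrich and Vasconcelos (Thm.\ 4.1 in \cite{SUV}). Thorup \cite{Thorup} reproved that criterion by projective geometry, and Kleiman and Thorup \cite{KT} gave a short elementary proof of a closely related theorem on exceptional fibers. We have not compared our proof of the lemma in detail with those of \cite{SUV}, \cite{Thorup} and \cite{KT}, and claim no priority over them. Adjoining $1/u$ is the classical device that describes the integral closure by valuation rings (see the proof of Thm.\ 10.4 in \cite{Matsumura}); it is also the starting point of the discussion of the algebraic Hartogs lemma in \cite{Hartogs}. The dimension count in Lem.\ \ref{jump} is Rangachev's, from the proofs of Thm.\ 7.8 in \cite{R1} and Thm.\ 1.4 in \cite{R3}. In \cite{R1} it comes after the main theorem, whereas here it replaces the Bertini theorem. Our contribution is the direct proof of the whole theorem from these two short arguments.

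The paper is organized as follows. Sct.\ \ref{conventions} fixes notation and states the textbook results we use. Sct.\ \ref{lemmas} contains the two lemmas. In Sct.\ \ref{main section} we describe the components of the Rees algebras and prove the theorem. Sct.\ \ref{converse section}, which the proof does not use, shows that the two corrections are necessary.

\section{Definitions and Conventions}\label{conventions}

Let $X_1,\ldots,X_r$ be the irreducible components of the Noetherian scheme $X=\Spec(R)$. Write $\eta_i$ for the generic point of $X_i$ and $\fp_i$ for its ideal. Set $R_i:=R/\fp_i$, and let $K_i$ be the fraction field of $R_i$. We consider finitely generated $R$-modules $\cM\subset\cN$ that satisfy one of two conditions:
\begin{enumerate}
\item[(i)] both modules are free at every $\eta_i$;
\item[(ii)] $\cN$ is a submodule of a free $R$-module $\cF$.
\end{enumerate}
In case (i) set $\cQ:=\cN/\cM$. In case (ii) let $\cQ$ be the quotient of the images of $\cN$ and $\cM$ in $\cF\otimes R_{\mathrm{red}}$, viewed as an $R_{\mathrm{red}}$-module. Following \cite{R1}, let $Z\subset X$ be the closed set where $\cQ$ is not free.

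Let $b\colon B=\Proj(\cR(\cM))\to X$ be the structure map. Let $B_i$ be the closure of $b^{-1}\eta_i$ with its reduced structure, and let $b_i\colon B_i\to X_i$ be the induced map. By Prp.\ \ref{components} below, the nonempty $B_i$ are the irreducible components of $B$. For each integer $k$ put
$$S_i(k):=\{x\in X_i \mid \dim b_i^{-1}x\geq k\}.$$
We agree that $\dim\emptyset=-1$, so $X_i$ itself is always one of these sets. They are finite in number, and they are closed because the fiber dimension of a proper map is upper semicontinuous (Cor.\ 13.1.5 in \cite{EGA}).

A {\it generic point} of a closed set is the generic point of one of its irreducible components. For $h\in R$, the set $H:=\mathbb{V}(h)$ {\it cuts properly} an irreducible closed set if it does not contain it. When $X$ is local, $x_0$ is its closed point and $\fm$ is the maximal ideal of $R$.

We use two results from dimension theory. The first is {\it Krull's principal ideal theorem}: in a Noetherian domain, a prime minimal over a nonzero principal ideal has height one (Thm.\ 13.5 in \cite{Matsumura}). The second is the {\it dimension formula} (Thm.\ 15.6 in \cite{Matsumura}). Let $A$ be a universally catenary Noetherian domain, and let $C\supset A$ be a domain finitely generated over $A$. If $Q$ is a prime of $C$ and $P:=Q\cap A$, then
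\begin{equation}\label{formula}
\hgt Q+\trdeg_{\kappa(P)}\kappa(Q)=\hgt P+\trdeg_A C.
\end{equation}

\section{Poles and fiber dimension}\label{lemmas}

The first lemma says that an algebraic element that is not integral has a pole along a divisor.

\begin{lemma}\label{pole}
Let $A$ be a universally catenary Noetherian domain. Let $u$ be an element of a field containing $A$, and suppose $u$ is not integral over $A$. If the ideal
$$I:=\{a\in A\mid au \text{ is integral over } A\}$$
is nonzero, then it lies in a prime of height one.
\end{lemma}

\begin{proof}
The ring $A':=A[Iu]$ is finite over $A$. Set $t:=1/u$ and $C:=A'[t]$. Then $t$ is not a unit of $C$. Indeed, a relation $u=c_0+c_1t+\cdots+c_mt^m$ with $c_j\in A'$, multiplied by $u^m$, would make $u$ integral over $A'$, hence over $A$.

Let $Q$ be a minimal prime of $tC$, and set $P:=Q\cap A$. Since $I=t\cdot Iu\subset Q$, we have $I\subset P$. Now $C$ is algebraic over $A$ because $I\neq0$, and $C/Q$ is finite over $A/P$ because it is a quotient of $A'$. So (\ref{formula}) and Krull's theorem give $\hgt P=\hgt Q=1$.
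\end{proof}

The second lemma locates the image of a divisor.

\begin{lemma}\label{jump}
Let $f\colon W\to V$ be a projective surjection of integral Noetherian schemes, with $V$ universally catenary. Let $y\in W$ be a point of codimension one, and suppose $x:=f(y)$ has codimension $d\geq2$ in $V$. Then, for some $k$, the point $x$ is a generic point of $\{x'\in V\mid\dim f^{-1}x'\geq k\}$.
\end{lemma}

\begin{proof}
Let $c$ be the dimension of the generic fiber, and set $k:=c+d-1$. For $y'\in W$ with image $x'$, formula (\ref{formula}) reads
$$\trdeg_{\kappa(x')}\kappa(y')=c+\dim\cO_{V,x'}-\dim\cO_{W,y'}.$$
The maximum of this number over the fiber $f^{-1}x'$ is $\dim f^{-1}x'$. For $y'=y$ the number is $k$. Now let $x'$ be a proper generization of $x$. Then the number is $c$ if $y'$ is the generic point of $W$, and at most $c+(d-1)-1$ otherwise. In both cases it is less than $k$.
\end{proof}

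\section{The main result}\label{main section}

We first pass from the Rees algebras to domains. Fix a map $g\colon\cN\to\cF$ to a free module that is injective at every $\eta_i$. In case (ii) take the inclusion. In case (i) clear the denominators in a trivialization of each $\cN_{\eta_i}$, and take the $r$ resulting maps as the components of $g$. Let
$$\cA_i\subset\cB_i\subset\Sym(\cF\otimes R_i)$$
be the $R_i$-subalgebras generated by the images of $\cM$ and $\cN$. They are graded domains, since the ring on the right is a polynomial ring over $R_i$.

The next proposition is routine. Parts (1) and (2) are essentially Prp.\ 1.8 and Thm.\ 2.2 in \cite{EHU}, and the socle argument appears in the proof of Prp.\ 3.1 in \cite{R1}.

\begin{proposition}\label{components} With this notation:
\begin{enumerate}
\item[\rm(1)] The minimal primes of $\cR(\cM)$ are the kernels of the maps $\cR(\cM)\to\cA_i$, and those of $\cR(\cN)$ are the kernels of the maps $\cR(\cN)\to\cB_i$. In particular, $B_i=\Proj(\cA_i)$.
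\item[\rm(2)] An element of $\cN^n$ lies in $\overline{\cM^n}$ if and only if its image in $\cB_i$ is integral over $\cA_i$ for every $i$.
\item[\rm(3)] No $\eta_i$ lies in $Z$. If $x\in X_i\setminus Z$, then $(\cB_i)_x$ is a polynomial ring over $(\cA_i)_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pick $z\neq0$ in the socle of the Artinian local ring $\cO_{X,\eta_i}$. An element of a free $\cO_{X,\eta_i}$-module vanishes modulo $\fp_i$ if and only if $z$ kills it.

For (1), let $\cL$ be $\cM$ or $\cN$, and let $g'\colon\cL\to\cF'$ be any map to a free module. If $l\in\cL_{\eta_i}$ and $zg(l)=0$, then $zl=0$, so $zg'(l)=0$. Hence $g'\otimes K_i$ factors through $(g|_{\cL})\otimes K_i$. Suppose $s\in\Sym(\cL)$ maps to zero in every $\Sym(\cF\otimes R_i)$. Then its image in $\Sym(\cF')$ has coefficients in $\bigcap\fp_i$. Choosing $\nu$ with $(\bigcap\fp_i)^\nu=0$, we get $s^\nu=0$ in $\cR(\cL)$. So the $r$ kernels are primes whose intersection is the nilradical. None contains another, because they contract to the $\fp_i$.

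For (2), necessity is clear. Conversely, lift the $r$ monic equations to $\cR(\cM)$ and multiply them. By (1) the product takes a nilpotent value at the given element, so a power of it is an equation of integral dependence.

For (3), let $e_i$ and $p_i$ be the dimensions of the spans of $\cM$ and $\cN$ in $\cF\otimes K_i$. Then $\cB_i$ has transcendence degree $p_i-e_i$ over $\cA_i$. Also, $\cQ$ is free of rank $p_i-e_i$ at $\eta_i$. This is clear in case (ii). In case (i) the injections of free modules $\cM_{\eta_i}\to\cN_{\eta_i}\to\cF_{\eta_i}$ stay injective modulo $\fp_i$, by the property of $z$, and so they split. Thus $\eta_i\notin Z$, and $\cQ_x$ has a basis of $p_i-e_i$ elements for $x\in X_i\setminus Z$. Lifts of these elements generate the algebra $(\cB_i)_x$ over $(\cA_i)_x$. Their number is the transcendence degree, so they are algebraically independent.
\end{proof}

\begin{theorem}[Rangachev]\label{main}
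Let $X$ be local, universally catenary and of positive dimension. Assume that
\begin{equation}\tag{$*$}\label{star}
\codim(D,B_i)\geq2\quad\text{for each $i$ and each component $D$ of $b_i^{-1}x_0$.}
\end{equation}
Let $h\in\fm$. Suppose $H$ cuts properly the positive-dimensional components of $Z$, of all the $S_i(k)$, and of those $X_i\cap X_j$ for which $\dim X_i\neq\dim X_j$. Then $h$ is a nonzero divisor on $\cN^n/\overline{\cM^n}$ for every $n$.
\end{theorem}

\begin{proof}
Suppose $u\in\cN^n$ satisfies $hu\in\overline{\cM^n}$ and $u\notin\overline{\cM^n}$; then $n\geq1$. By Prp.\ \ref{components} (2) there is an $i$ such that the image of $u$ in $\cB_i$, again denoted $u$, is not integral over $\cA_i$. Since $H$ cuts $X_i$ properly, $h\neq0$ in $\cA_i$. The domain $\cA_i$ is finitely generated over $R$, hence universally catenary. So Lem.\ \ref{pole} gives a height one prime $P$ of $\cA_i$ with
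$$h\in I:=\{a\in\cA_i\mid au\text{ is integral over }\cA_i\}\subset P.$$

This prime is a point of codimension one of $B_i$. Indeed, it is minimal over $h\cA_i$, hence homogeneous. The irrelevant ideal of $\cA_i$ is a prime that misses $h$. It is nonzero, because the form $hu\neq0$ of positive degree cannot be integral over $R_i$. So $P$, being of height one, does not contain it.

Set $x:=b_i(P)$. Then $x\in H$, so $x\neq\eta_i$; and $x\neq x_0$ by (\ref{star}). By the choice of $h$, therefore, $x$ is not a generic point of any of the sets listed in the theorem. Applied to the $S_i(k)$, this fact and Lem.\ \ref{jump} show that $x$ has codimension one in $X_i$.

Next, $x\notin Z$. Otherwise $x$ would be a nongeneric point of $Z$. As $Z$ contains no $\eta_j$, the point $x$ would then have codimension at least $2$ in some $X_j$. Since $X$ is local and catenary, this gives $\dim X_j>\dim X_i$. But $x$, having codimension one in $X_i$, would be a generic point of $X_i\cap X_j$, which is excluded.

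By Prp.\ \ref{components} (3), then, $(\cB_i)_x$ is a polynomial ring over $(\cA_i)_x$. Its element $u$ is algebraic over $(\cA_i)_x$, hence constant. So $su\in\cA_i$ for some $s\in R_i$ outside $P$. This contradicts $I\subset P$.
\end{proof}

The generalization of McAdam's theorem (cf.\ Cor.\ 5.5 in \cite{R1}) follows at once.

\begin{corollary}\label{McAdam cor}
Let $X$ be local, universally catenary and of positive dimension. If $x_0$ is associated to some $\cN^n/\overline{\cM^n}$, then some $b_i^{-1}x_0$ has a component of codimension one in $B_i$.
\end{corollary}

\begin{proof}
Prime avoidance provides an $h$ as in Thm.\ \ref{main}. It is a zero divisor on $\cN^n/\overline{\cM^n}$, so (\ref{star}) fails. Codimension zero is impossible because $x_0\neq\eta_i$.
\end{proof}

\begin{remark}\label{compare}
Let us compare Thm.\ \ref{main} with Thm.\ 5.4 in \cite{R1}. The assumption $\dim X>0$ is implicit there, since the codimension hypothesis forces it whenever $B\neq\emptyset$.

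In place of (\ref{star}), it is assumed in \cite{R1} that the local ring of $B$ at each generic point of $b^{-1}x_0$ has dimension at least $2$. By (\ref{formula}), every irreducible closed $D\subset b_i^{-1}x_0$ satisfies $\codim(D,B_i)=\dim B_i-\dim D$. So for equidimensional $B$ the two hypotheses agree: each says that $\dim b^{-1}x_0\leq\dim B-2$. In general, the proof in \cite{R1} needs (\ref{star}) when it transfers the codimension bound to the $\Proj$ of the integral closure, where the components of $B$ may come apart.

Our condition on $X_i\cap X_j$ is vacuous for equidimensional $X$. It is missing from the statement in \cite{R1}, but the proof there imposes it, for all $i$ and $j$, by choosing $H$ as in Thm.\ 4.3 of that paper.
\end{remark}

\section{Two examples and a converse}\label{converse section}

Both examples below satisfy all the printed hypotheses of Thm.\ 5.4 in \cite{R1} and violate its conclusion. In each of them $\Bbbk$ is a field and $\cN:=R$, so $\overline{\cM}$ is the usual integral closure of the ideal $\cM$.

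\begin{example}\label{ex1}
Let $R:=\Bbbk[[t_1,t_2,t_3,w]]/(t_1w,t_2w,t_3w)$ and $\cM:=(t_1+w^2,t_2)$. Then $X$ is the union of the threefold $X_1=\mathbb{V}(w)$ and the line $X_2=\mathbb{V}(t_1,t_2,t_3)$. We have $B\subset\mathbb{P}^1_X$, and $B_1$ is the blowup of $X_1$ along $\mathbb{V}(t_1,t_2)$. So $b^{-1}x_0=\mathbb{P}^1_{\Bbbk}$. This fiber has codimension $2$ in $B_1$, the only component of $B$ that contains it.

On $X_2$ the ideal $\cM$ becomes $(w^2)$, so $w\notin\overline{\cM}$. On the other hand $\fm w=(w^2)$, and $w^2\in\overline{\cM}$ because
\begin{equation}\label{relation}
(w^2)^2-(t_1+w^2)w^2=0.
\end{equation}
Thus every $h\in\fm$ is a zero divisor on $R/\overline{\cM}$. Here (\ref{star}) fails on $B_2\simeq X_2$.
\end{example}

\begin{example}\label{ex2}
Let $R:=\Bbbk[[t_1,t_2,t_3,w]]/(t_1w,t_2w)$ and $\cM:=(t_1+w^2)$. Then $X$ is the union of the threefold $X_1=\mathbb{V}(w)$ and the plane $X_2=\mathbb{V}(t_1,t_2)$. The module $\cM$ is free of rank one. So $B=X$, condition (\ref{star}) holds, and each $S_i(k)$ is $X_i$ or empty. The set $Z$ is the plane $\mathbb{V}(t_1,w)$.

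Take $h:=t_2+w$. Then $H$ cuts $X_1$, $X_2$ and $Z$ properly. As before $w\notin\overline{\cM}$, while $hw=w^2\in\overline{\cM}$ by (\ref{relation}). Here $H$ contains the line $X_1\cap X_2$.
\end{example}

The failure in Ex.\ \ref{ex1} is a general phenomenon. Suppose $X$ is local, and some $f\in\fm$ is a nonzero divisor on both $R$ and $\cM$. Multiplication by $f$ embeds $\cM$ in a copy of itself. For this embedding (\ref{star}) is necessary, so no weaker condition on such a module $\cM$ can replace it in Thm.\ \ref{main}.

\begin{proposition}\label{converse}
Let $X$ be local, let $f\in\fm$ be a nonzero divisor on $R$ and on $\cN$, and let $\cM=f\cN$. If {\rm(\ref{star})} fails, then $x_0$ is associated to $\cN^n/\overline{\cM^n}$ for some $n$.
\end{proposition}

\begin{proof}
Let $P\subset\cA_i$ be the prime of a component of $b_i^{-1}x_0$ of codimension at most one in $B_i$. It is minimal over $f\cA_i$, so it has height one. For large $k$ the homogeneous ideal $(f\cA_i:\fm^k)$ is not contained in $P$, and neither is the irrelevant ideal. So there is a form $a\in\cA_i\setminus P$ of some degree $m\geq1$ with $\fm^ka\subset f\cA_i$. Since $\cM=f\cN$, some $v\in\cN^m$ has image $a/f$ in $\cB_i$.

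Pick $c\in R\setminus\fp_i$ lying in all the other minimal primes. Pick $l\geq1$ such that $c$ divides $f^{l-1}$ in the one-dimensional local domain $(\cA_i)_P$, and set $u:=cv^l$. Then $\fm^{kl}u$ maps into $\cA_i$ in $\cB_i$, and to zero in $\cB_j$ for $j\neq i$. So $\fm^{kl}u\subset\overline{\cM^{ml}}$ by Prp.\ \ref{components} (2). However, $1/f$ is an $(\cA_i)_P$-multiple of the image $ca^l/f^l$ of $u$, and $1/f$ is not integral over $(\cA_i)_P$ because $f\in P$. Hence the class of $u$ in $\cN^{ml}/\overline{\cM^{ml}}$ is nonzero and is killed by a power of $\fm$.
\end{proof}

\end{document}
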